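\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Sep}{Sep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Separation profiles, solvability, amenability and rapid decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
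\maketitle

\begin{abstract}
We show that the separation profile of a finitely generated solvable group of exponential growth is at least a constant times $n/\log n$. The same bound holds along a subsequence for every amenable group of exponential growth. The function $n/\log n$ is optimal, and in the amenable case the subsequence cannot be avoided. The amenable case follows from an inequality, valid in every finitely generated group, between the separation profile and the norms of convolution operators. This inequality also shows that a group whose separation profile is at most $n^{1-\eps}$ has the rapid decay property.
\end{abstract}

\section{Introduction}

The separation profile of Benjamini, Schramm \& Tim\'ar \cite{BST} measures how hard it is to cut the finite subgraphs of a graph in half. It can only increase, up to constants, under regular maps (Lipschitz maps with fibres of bounded size), and so it gives obstructions to coarse embeddings. We use the form due to Hume \cite{H},
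\[
\Sep(n)=\sup_{|F|\le n}|F|\cdot h(F),
\]
where $h(F)$ is the Cheeger constant of the subgraph induced on $F$.

Le Coz \& Gournay \cite{GL} proved that a finitely generated solvable group with $\Sep(n)\preccurlyeq n^{1-\eps}$ is virtually nilpotent. They recorded a question of Hume and Brieussel: can a solvable group of exponential growth have a profile smaller than $n/\log n$? Hume, Mackay \& Tessera \cite{HMT2} showed that this does not happen for polycyclic groups, and Gournay \& Le Coz \cite{GL2} that it does not happen for metabelian groups. Both proofs map a model space, the lamplighter group or the oscillator group, into the group under study.

In another direction, Tessera \cite{Tes} extended the theorem of \cite{GL} to amenable groups, by summing over all scales an inequality of \cite{GL} between separation and isoperimetry. For an amenable group of exponential growth, this summation and the isoperimetric inequality of Coulhon \& Saloff-Coste \cite{CS} give $\Sep(n)\succcurlyeq n/(\log n)^2$ along a subsequence.

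Our first result answers the question of Hume and Brieussel.

\begin{thm}\label{tsolv}
Let $G$ be a finitely generated virtually solvable group. Then one of the following holds.
\begin{itemize}
\item $G$ is virtually nilpotent.
\item There is $c>0$ such that $\Sep_G(n)\ge c\,n/\log n$ for every $n\ge2$.
\end{itemize}
\end{thm}

See Theorem \ref{tsolvsub} for a quantitative version, which applies to solvable subgroups of arbitrary groups. An infinite virtually nilpotent group with growth of degree $d$ has $\Sep(n)\simeq n^{1-1/d}$ \cite[Theorem 7]{HMT1}. So every finitely generated solvable group is either \emph{analytically thin} or \emph{analytically thick} in the sense of \cite{HMT2}.

Theorem \ref{tsolv} is false for amenable groups, even if one assumes exponential growth: the examples of Hume \& Mackay \cite{HM} look like trees at infinitely many scales. Our second result says that the bound nevertheless holds infinitely often. We write $B_r$ for the ball of radius $r$ around the identity.

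\begin{thm}\label{tamen}
There is an absolute constant $c>0$ such that every Cayley graph of an infinite finitely generated amenable group satisfies
\[
\limsup_{n\to\infty}\frac{\Sep(n)\log n}{n}\ \ge\ c\lim_{r\to\infty}\frac{\log|B_r|}{r}.
\]
In particular, an amenable group with $\Sep(n)=o(n/\log n)$ has subexponential growth.
\end{thm}

The lamplighter group shows that $n/\log n$ is optimal in both theorems, see \S\ref{slim}. The table compares our lower bounds on $\Sep(n)/n$ with the general bounds given by the method of \cite{GL,Tes}. Here ``i.o.'' means for infinitely many $n$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
If $G$ is \dots & from isoperimetry & in this paper\\
\hline
solvable, of exponential growth & $(\log n)^{-2}$ i.o. & $(\log n)^{-1}$ for all $n$\\
\hline
amenable, of exponential growth & $(\log n)^{-2}$ i.o. & $(\log n)^{-1}$ i.o.\\
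\hline
amenable, with $\log|B_r|\succcurlyeq r^a$ & $(\log n)^{-1-1/a}$ i.o. & $(\log n)^{-1/a}$ i.o.\\
\hline
\end{tabular}
\end{center}

The last two rows come from a statement with no hypothesis on the group. Let $R(r)$ be the smallest constant such that
\[
\|g*f\|_2\le R(r)\,\|g\|_2\,\|f\|_2
\]
for all finitely supported $f,g\colon G\to\R$ with $f$ supported in $B_r$. The group has the \emph{rapid decay property} \cite{Jol} if $R$ is bounded by a polynomial. If $G$ is amenable, then $R(r)=|B_r|^{1/2}$.

\begin{thm}\label{trd}
There is an absolute constant $c>0$ with the following property. For every Cayley graph of an infinite finitely generated group there is $C\ge2$ such that, whenever $r\ge2$ and $R(r)\ge r^C$, some integer $n\ge R(r)^c$ satisfies
\[
\frac{\Sep(n)}{n}\ \ge\ c\,\frac{\log R(r)}{r\log n}.
\]
\end{thm}

This extends the theorem of Le Coz \& Gournay, and Tessera's version of it, beyond amenable groups.

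\begin{cor}\label{cthin}
If a finitely generated group satisfies $\Sep(n)\preccurlyeq n^{1-\eps}$ for some $\eps>0$, then it has the rapid decay property. This applies to every finitely generated group which admits a regular map to a hyperbolic group or to $\mathbb H^k\times\R^d$.
\end{cor}

The proofs use no model space. We look for a family of short walks which joins two sets of vertices densely without overloading any vertex. If the two sets are small enough compared with the density, a random subfamily behaves like a subdivided expander. In a solvable group, commutators provide such a family at every scale. In an amenable group, F\o lner sets provide dense families, but these can be far too large. The main step is Proposition \ref{pgirth}, which finds a small dense family in any nearly regular finite graph of large girth.

Several ingredients are borrowed. Passing to a subgraph which maximises a density goes back to Erd\H os \& Simonovits \cite{ES}; it is tied to separators and expansion in Lipton, Rose \& Tarjan \cite{LRT} and Koml\'os \& Szemer\'edi \cite{KS}. Classifying paths by induction on their length is inspired by the good and admissible paths of Conlon, Janzer \& Lee \cite{CJL}. The count which ends the proof of Proposition \ref{pgirth} is a standard one for words avoiding a sparse set of factors, see for instance Rosenfeld \cite{Ros}.

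\medskip
{\it Organisation of the paper:} \S\ref{sdef} fixes the notation and introduces systems of walks. \S\ref{slow} is purely combinatorial and turns dense systems into lower bounds on the separation profile. Groups appear in \S\ref{sappl}. Theorem \ref{tsolv} is proved in \S\ref{ssolv}, using only Lemmas \ref{ltidy} and \ref{lsample} from \S\ref{slow}. Theorem \ref{trd} and Corollary \ref{cthin} are proved in \S\ref{srd}, and Theorem \ref{tamen} in \S\ref{samen}. Optimality is discussed in \S\ref{slim} and open questions in \S\ref{sques}.

\section{Definitions}\label{sdef}

Graphs are simple, and $\Gamma$ denotes a graph of bounded degree with at least one edge. A set of vertices is identified with the subgraph it induces. In a Cayley graph, $x$ is joined to $xs$ for each generator $s$. We write $f\succcurlyeq g$ if $f\ge cg$ for some constant $c>0$ and all large arguments, and $f\simeq g$ if also $g\succcurlyeq f$.

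\begin{defn}[Separation profile]
For finite sets $E\subset F\subset V\Gamma$, let $\partial_FE$ be the set of edges between $E$ and $F\setminus E$. Put
\[
h(F)=\min_{0<|E|\le|F|/2}\frac{|\partial_FE|}{|E|},\qquad \Sep(n)=\sup_{|F|\le n}|F|\cdot h(F),
\]
with $h(F)=0$ if $|F|\le1$. We allow real values of $n$.
\end{defn}

The function $\Sep$ is non-decreasing, and a single edge shows that $\Sep(n)\ge2$ for $n\ge2$.

We need to cut weighted sets, and for this we quote two results on treewidth; see Hume \cite{H2} for their relation to the separation profile. A \emph{balanced separation of order $s$} of a graph on $v$ vertices is a set of $s$ vertices together with a partition of the other vertices into two parts, each of size at most $2v/3$, with no edge between the parts.

\begin{fac}\label{ftw}
Let $Y$ be a finite graph.
\begin{enumerate}
\item \emph{(Dvo\v r\'ak \& Norin \cite{DN})} If every subgraph of $Y$ has a balanced separation of order at most $s$, then $Y$ has treewidth at most $15s$.
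\item \emph{(Robertson \& Seymour \cite{RS})} If $Y$ has treewidth $k$ and its vertices carry non-negative weights, then one can remove at most $k+1$ vertices so that each remaining component carries at most half of the total weight.
\end{enumerate}
\end{fac}

\begin{lem}\label{lweight}
Let $n\ge2$, and let $Y\subset V\Gamma$ be a set of at most $n$ vertices carrying non-negative weights. There is $X\subset Y$ with $|X|\le16\Sep(n)$ such that each component of $Y\setminus X$ carries at most half of the total weight.
\end{lem}

\begin{proof}
Let $Y'\subset Y$ have $v\ge2$ vertices. Start from $F=Y'$. As long as $|F|>2v/3$, remove from $F$ a set $E$ realising $h(F)$. This set satisfies $|\partial_FE|\le\frac{3\Sep(n)}{2v}|E|$. When the process stops, $v/3<|F|\le2v/3$, so at most $\Sep(n)$ edges join $F$ to $Y'\setminus F$. Their endpoints outside $F$ give a balanced separation of $Y'$. A single vertex has a balanced separation of order $1$. Hence every subgraph of $Y$ has a balanced separation of order at most $\Sep(n)$, and Fact \ref{ftw} applies.
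\end{proof}

\begin{defn}[Systems of walks]\label{dsys}
A {\bf $t$-system} in $\Gamma$ consists of the following.
\begin{itemize}
\item Two disjoint finite sets $A$ and $B$ of {\bf labels}. Each label has a {\bf position} in $V\Gamma$, and different labels may have the same position.
\item An indexed family of $N\ge1$ walks in $\Gamma$, each with at most $t$ vertices. Each walk has one label in $A$ and one label in $B$, and goes from the position of the first to the position of the second.
\end{itemize}
The {\bf load} $L$ is the largest number of walks through one vertex of $\Gamma$. The {\bf multiplicity} $M$ is the largest number of walks with the same pair of labels. The {\bf density} is
\[
\frac{N}{\sqrt{2tLM|A||B|}}.
\]
The system is {\bf tidy} if $M=1$ and any two walks with a common vertex have a common label.
\end{defn}

Note that $N\le M|A||B|$ and $N\le L\min(|A|,|B|)$. When $M=1$, the walks are the edges of a bipartite graph on $A\sqcup B$, the {\bf label graph}. Pairwise adjacent edges of a bipartite graph have a common endpoint. Hence:
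\begin{equation}\label{eowner}
\text{in a tidy system, all the walks through a given vertex share one label.}
\end{equation}

\section{Lower bounds on the separation from systems of walks}\label{slow}

\subsection{Tidy systems}

The first lemma keeps a number of walks proportional to the number of labels, while preserving a linear lower bound on the size of separators.

\begin{lem}\label{ltidy}
Suppose $\Gamma$ contains a tidy $t$-system with $v_0$ labels and $e_0$ walks, and let $\gamma\in(0,1)$. Then there is an integer $v\in[2,v_0]$ such that
\[
v^{1-\gamma}\ge\frac{e_0}{v_0^{1+\gamma}}\qquad\text{and}\qquad \Sep\Big(\frac{9vt}{\gamma}\Big)\ge\frac{\gamma v}{192}.
\]
\end{lem}

\begin{proof}
Let $J$ be a subgraph of the label graph which maximises $e/v^{1+\gamma}$, where $v$ and $e$ are its numbers of vertices and edges. Then $v\ge2$, and the first inequality follows from $e\le v^2$.

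Call a partition $VJ=I_0\sqcup I_1\sqcup I_2$ a \emph{cut} if $|I_0|\le\gamma v/12$ and $|I_1|,|I_2|\le2v/3$. Given a cut, put $x_i=|I_0\cup I_i|/v$ for $i=1,2$. Then $x_i\le3/4$ and $x_1+x_2\le1+\gamma/12$. By the choice of $J$, the number of edges which do not join $I_1$ to $I_2$ is at most
\[
e\,(x_1^{1+\gamma}+x_2^{1+\gamma})\le e\,(3/4)^\gamma(1+\gamma/12)\le e\,(1-\gamma/4)(1+\gamma/12)\le e\,(1-\gamma/6).
\]
Choose $\lceil7v/\gamma\rceil$ edges of $J$ independently and uniformly. The probability that none of them joins $I_1$ to $I_2$ is at most $\exp(-7v/6)<3^{-v}$, and there are at most $3^v$ cuts. So $J$ has a spanning subgraph $J'$, with at most $8v/\gamma$ edges, in which every cut has an edge between $I_1$ and $I_2$.

Let $Y\subset V\Gamma$ consist of the positions of the vertices of $J$ and of all vertices on the walks of $J'$. Then $|Y|\le n:=9vt/\gamma$. Let each vertex of $J$ put a unit weight on its position, and take $X\subset Y$ as in Lemma \ref{lweight}. For each $z\in X$ lying on a walk of $J'$, choose by \eqref{eowner} a label shared by all such walks. Let $I_0$ be the set of chosen labels, so that $|I_0|\le16\Sep(n)$.

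The walk of an edge of $J'\setminus I_0$ avoids $X$. Hence a component of $J'\setminus I_0$ is either a single label, or has all its positions in one component of $Y\setminus X$. In both cases it has at most $v/2$ vertices. These components can therefore be grouped into two sets $I_1,I_2$ of size at most $2v/3$: add components to $I_1$ in decreasing order of size until $|I_1|\ge v/3$ or none is left. No edge of $J'$ joins $I_1$ to $I_2$, so the partition is not a cut. Thus $16\Sep(n)\ge|I_0|>\gamma v/12$.
\end{proof}

\subsection{Dense systems with few labels}

\begin{lem}\label{lsample}
Consider a $t$-system and an integer $m$ with
\[
1\le m\le\min(|A|,|B|)\qquad\text{and}\qquad 2tLm^2\le M|A||B|.
\]
The system contains a tidy $t$-system with $2m$ labels and at least $\dfrac{Nm^2}{2M|A||B|}$ walks.
\end{lem}

\begin{proof}
Choose uniformly random subsets of size $m$ in $A$ and in $B$. Independently for each pair of labels, select at most one walk with these labels, each walk having probability $1/M$. Keep the selected walks whose two labels were chosen. A given walk $W$ is kept with probability $p=m^2/(M|A||B|)$.

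At most $tL$ walks meet $W$. Conditionally on $W$ being kept, a walk having no label in common with $W$ is kept with probability at most $p$. So, with conditional probability at least $1-tLp\ge1/2$, no kept walk meets $W$ without sharing a label with it. The kept walks with this property form a tidy system, and their expected number is at least $Np/2$.
\end{proof}

\begin{prop}\label{psmall}
Let $K\ge1$ and $\gamma\in(0,1)$. Suppose $\Gamma$ contains a $t$-system of density at least $K$ with $|A|\le K^{1/(2\gamma)}$. Then there is an integer $n\ge\sqrt K$ such that
\[
\frac{\Sep(n)}{n}\ge\frac{\gamma^2}{1728\,t}.
\]
\end{prop}

\begin{proof}
Put $\theta=N/(M|A||B|)\le1$ and $m=\lfloor K/\theta\rfloor$, so that $m\ge K/(2\theta)$ and $m\ge1$. The hypothesis $N^2\ge2K^2tLM|A||B|$ gives
\[
2tLm^2\le M|A||B|\qquad\text{and}\qquad m\le\frac{N}{2tLK}\le\frac{\min(|A|,|B|)}2.
\]
Lemma \ref{lsample} provides a tidy system with $v_0=2m\le|A|$ labels and $e_0\ge\theta m^2/2\ge Kv_0/8$ walks. The integer $v$ of Lemma \ref{ltidy} then satisfies $v\ge K/(8|A|^\gamma)\ge\sqrt K/8$. Take $n=\lfloor9vt/\gamma\rfloor$.
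\end{proof}

\subsection{Finite graphs of large girth}

The next proposition is the heart of the paper. It assumes nothing about the number of vertices of $H$. The point is that the number of labels and the density it produces are both exponential in the length of the walks.

\begin{prop}\label{pgirth}
Let $D\ge2$, and let $H$ be a non-empty finite graph of girth at least $400$ whose degrees lie between $20D^{39/40}$ and $D$. Then there are an integer $a\ge100$ and a $(2a+1)$-system in $H$, each walk of which has at least one edge, such that
\[
|A|\le D^{a/2}\qquad\text{and}\qquad\frac{LM|A||B|}{N^2}\le(2a+1)\,D^{2-a/10}.
\]
\end{prop}

The idea is to delete paths, length after length, until the remaining ones behave as in a tree. Since $H$ is finite, some step has to delete many paths, and the paths deleted at that step form the system.

\begin{proof}
A \emph{path} is an oriented non-backtracking walk, and its \emph{length} is its number of edges. Two paths of positive length \emph{match} if they have the same end and different last edges. For vertices $x,y$ and sets of paths $\cP,\cQ$, let
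\[
Z(x,\cP;\,y,\cQ)
\]
be the set of ends of the matching pairs $(P,Q)$, where $P\in\cP$ starts at $x$ and $Q\in\cQ$ starts at $y$. This set is unchanged when $(x,\cP)$ and $(y,\cQ)$ are exchanged, and it increases with $\cP$ and $\cQ$.

\medskip\noindent\emph{Step 1: good paths.} We define by induction a set $\cG_a$ of \emph{good} paths of length $a$, such that subpaths of good paths are good and:
\begin{itemize}
\item[(G1)] a good path is determined by its length, its origin and its end;
\item[(G2)] $|Z(x,\cG_a;\,y,\cG_b)|\le D^{(a+b)/4}$ for all vertices $x,y$ and all $a,b\ge1$.
\end{itemize}
All paths of length $0$ are good. Let $a\ge1$, and suppose that the good paths of length less than $a$ have been defined and have these properties. A \emph{candidate} is a path of length $a$ all of whose proper subpaths are good. By (G1), a candidate is determined by its origin, its end and its last edge. In particular,
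\begin{equation}\label{ecand}
\text{at most $D$ candidates have a given origin and a given end.}
\end{equation}

Let $\cC^0$ be the set of candidates. We define $\cC^0\supset\cC^1\supset\dots\supset\cC^a$ in rounds $b=1,\dots,a$. In round $b$, put
\[
\sigma=D^{(a+b)/4},\qquad \cQ_b=\begin{cases}\cG_b&\text{if }b<a,\\ \cC^{a-1}&\text{if }b=a.\end{cases}
\]
Start from $\cC^{b-1}$ and treat each vertex $x$ in turn, keeping $\cQ_b$ fixed. As long as there is a vertex $y$ such that more than $\sigma$ of the remaining paths from $x$ match a path of $\cQ_b$ from $y$, delete all these paths from $x$. For each deleted path $P$, record the vertex $y(P)=y$ and one path $Q(P)\in\cQ_b$ from $y$ which matches $P$. Let $\cC^b$ be the set of paths which remain at the end of the round. For all $x$ and $y$, at most $\sigma$ paths of $\cC^b$ from $x$ match a path of $\cQ_b$ from $y$. Hence
\begin{equation}\label{eround}
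|Z(x,\cC^b;\,y,\cQ_b)|\le D^{(a+b)/4}.
\end{equation}

Finally, obtain $\cG_a$ from $\cC^a$ by deleting every path which has the same origin and end as another path of $\cC^a$. Two such paths have different last edges, so they match. By round $a$ with $y=x$, this last operation deletes at most $D^{a/2}$ paths from each origin $x$. Now (G1) holds for length $a$, and (G2) follows from \eqref{eround} and symmetry.

\medskip\noindent\emph{Step 2: some round deletes many paths.} We claim that, for some $x$, $a$ and $b$, round $b$ for length $a$ deletes more than $D^{39a/40}$ paths from $x$.

Suppose not. Then, for each $j\ge1$, at most $(j+1)D^{39j/40}$ candidates of length $j$ from a given vertex fail to be good. Fix a vertex, let $g_a$ be the number of good paths of length $a$ starting from it, and put $\delta=20D^{39/40}$. We show by induction that $g_a\ge(\delta/2)g_{a-1}$ for all $a\ge1$.

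The good paths of length $a-1$ have at least $(\delta-1)g_{a-1}$ extensions by one edge. If an extension is not good, consider its shortest final segment which is not good, say of length $j\ge1$. This segment is a candidate, and it is preceded by a good path of length $a-j$. The induction hypothesis gives $g_{a-j}\le(2/\delta)^{j-1}g_{a-1}$, so
\begin{align*}
g_a&\ge(\delta-1)g_{a-1}-\sum_{j=1}^a(j+1)D^{39j/40}g_{a-j}\\
&\ge\Big(\delta-1-\frac\delta2\sum_{j\ge1}\frac{j+1}{10^j}\Big)g_{a-1}\ \ge\ \Big(\delta-1-\frac\delta8\Big)g_{a-1}\ \ge\ \frac\delta2\,g_{a-1}.
\end{align*}
Thus $g_a\to\infty$. But $g_a\le|VH|$ by (G1), and this contradiction proves the claim.

\medskip\noindent\emph{Step 3: the deleted paths form the system.} Fix $x,a,b$ as in Step 2. Let $\cR\subset\cC^{b-1}$ be the set of paths from $x$ deleted in that round, and put $N=|\cR|>D^{39a/40}$ and $\sigma=D^{(a+b)/4}$.

Since $\sigma>1$, two distinct paths $P\in\cR$ have the same $y(P)$. Following $P$ and then $Q(P)$ backwards gives two distinct non-backtracking walks with the same endpoints, each of length $a+b\le2a$. So $H$ has a cycle of length at most $4a$, and $a\ge100$.

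Put $k=\lfloor a/2\rfloor$ and $u=a-k$, so that $1\le k,u\le a-1$. Write $P_i$ for the vertex of $P$ reached after $i$ steps. To $P\in\cR$ we associate the walk which goes from $P_k$ to $P_a$ along $P$, and then to $y(P)$ backwards along $Q(P)$. It has at least one edge and at most $2a+1$ vertices. Its labels are $P_k$ and $y(P)$; the sets $A$ and $B$ are disjoint copies of the sets of vertices which occur in these two roles. Each vertex of $B$ accounts for more than $\sigma$ paths, so
\begin{equation}\label{eAB}
|A|\le D^k\le D^{a/2},\qquad |B|\le N/\sigma.
\end{equation}

\emph{The multiplicity.} Fix $P_k=w$ and $y(P)=y$. The segments of $P$ before and after $P_k$ are good, so by (G1) the path $P$ is determined by its end. This end lies in $Z(w,\cG_u;\,y,\cQ_b)$, and that set has at most $D^{(u+b)/4}$ elements. For $b<a$ this is (G2). For $b=a$ it is \eqref{eround} for round $u$, because $\cQ_a=\cC^{a-1}\subset\cC^u$ and $\cQ_u=\cG_u$. Hence
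\begin{equation}\label{eM}
M\le\sigma D^{-k/4}.
\end{equation}

\emph{The load.} Fix a vertex $w$. For each place along the walk, we count the paths $P\in\cR$ whose walk has $w$ at that place.
\begin{itemize}
\item If $w=P_i$ with $k\le i<a$, the first $i$ steps of $P$ are determined by (G1). This leaves at most $D^{a-i}\le D^{a/2+1}$ paths.
\item If $w=P_a$, there are at most $D$ paths, by \eqref{ecand}.
\item If $w$ is $j$ steps before the end of $Q(P)$, with $1\le j<b$, then the end of $P$ lies in $Z(x,\cC^j;\,w,\cG_j)$, since $\cR\subset\cC^j$. By \eqref{eround} and \eqref{ecand}, there are at most $D\cdot D^{(a+j)/4}\le D^{a/2+1}$ paths.
\item If $w=y(P)$, the preceding vertex of the walk is one of the at most $D$ neighbours of $w$. By the two previous cases, there are at most $D^{a/2+2}$ paths.
\end{itemize}
So $L\le(2a+1)D^{a/2+2}$. Together with \eqref{eAB} and \eqref{eM}, this gives
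\[
\frac{LM|A||B|}{N^2}\le\frac{L\,D^{3k/4}}{N}\le(2a+1)\,D^{\frac a2+2+\frac{3a}8-\frac{39a}{40}}=(2a+1)\,D^{2-a/10}.\qedhere
\]
\end{proof}

\subsection{Arbitrary dense systems}

We now remove the restriction on the number of labels in Proposition \ref{psmall}. Random sampling first produces a graph to which Proposition \ref{pgirth} applies.

\begin{lem}\label{lreg}
There is an absolute constant $K_0$ with the following property. Suppose $\Gamma$ contains a $t$-system of multiplicity $1$ and density at least $K\ge K_0$, and put $D=9K^{1/400}$. Then $\Gamma$ contains a tidy $t$-system whose label graph has girth at least $400$ and degrees between $D/216$ and $D$.
\end{lem}

\begin{proof}
Put $d_A=\lceil N/|A|\rceil$ and $d_B=\lceil N/|B|\rceil$. The density hypothesis gives
\begin{equation}\label{edd}
d_Ad_B\ge\frac{N^2}{|A||B|}\ge2K^2tL.
\end{equation}
Since $d_A,d_B\le L$, it follows that $d_A,d_B\ge2K^2$. In particular $d_A\le2N/|A|$ and $d_B\le2N/|B|$.

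Split each label of $A$ into as few labels as possible, with the same position, each carrying at most $d_A$ of its walks. This gives at most $|A|+N/d_A\le3N/d_A$ labels. Do the same in $B$ with $d_B$. The multiplicity and the load are unchanged. From now on we use the new labels, and identify walks with edges of the new label graph.

Put $D_0=K^{1/400}$. Independently, retain each label of $A$ with probability $p=K/d_B$, retain each label of $B$ with probability $q=K/d_A$, and select each edge with probability $\pi=D_0/K$. An edge is \emph{kept} if it is selected and both of its labels are retained. The expected number of kept edges is
\[
E=Npq\pi=\frac{NKD_0}{d_Ad_B},
\]
and the expected number of retained labels is at most $6NK/(d_Ad_B)=6E/D_0$.

Condition on an edge $e$ being kept. Call $e$ \emph{bad} if one of the following happens.
\begin{itemize}
\item More than $8D_0$ other kept edges share a label with $e$. The expected number of such edges is at most $d_Aq\pi+d_Bp\pi=2D_0$, so this has probability at most $1/4$.
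\item The walk of some kept edge meets the walk of $e$, and the two edges share no label. By \eqref{edd}, this has probability at most $tLpq\pi\le\pi/2$.
\item The edge $e$ lies on a cycle of kept edges of length $2j<400$. At most $(d_Ad_B)^{j-1}$ cycles of length $2j$ pass through $e$, and each is kept with probability $(pq)^{j-1}\pi^{2j-1}$. So this has probability at most
\[
\sum_{j=2}^{199}\frac{D_0^{2j-1}}{K}\le\frac{200}{D_0^3}.
\]
\end{itemize}
If $K_0$ is large enough, $e$ is bad with conditional probability at most $1/2$. The expected number of kept edges which are not bad is then at least $E/2$. Hence, for some outcome, their number exceeds $D_0/24$ times the number of retained labels.

These edges form a tidy system of girth at least $400$ and maximal degree at most $8D_0+1\le D$. Repeatedly deleting labels of degree at most $D_0/24$ leaves a non-empty subgraph, whose degrees are at least $D_0/24=D/216$.
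\end{proof}

\begin{thm}\label{tsys}
There are absolute constants $c,K_1>0$ with the following property. Suppose $\Gamma$ contains a $t$-system of multiplicity $1$ and density at least $K$, where $K\ge\max(K_1,t^{400})$. Then there is an integer $n\ge K^{1/400}$ such that
\[
\boxed{\ \frac{\Sep(n)}{n}\ge c\,\frac{\log K}{t\log n}.\ }
\]
\end{thm}

\begin{proof}
Let $H$ be the label graph given by Lemma \ref{lreg}, with $D=9K^{1/400}\ge t$. If $K_1$ is large enough, then $D/216\ge20D^{39/40}$. Proposition \ref{pgirth} gives an integer $a\ge100$ and a $(2a+1)$-system in $H$, with parameters $N,L,M,A,B$.

Replace each vertex of $H$ by its position in $\Gamma$, and each edge of $H$ by its walk. This yields a $2at$-system in $\Gamma$ with the same $N,M,A,B$. Its load is at most $L$. Indeed, by \eqref{eowner}, all the edges of $H$ whose walks pass through a given $z\in V\Gamma$ contain one and the same vertex of $H$. Any walk in $H$ whose image passes through $z$ visits that vertex.

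For $K_1$ large, we have $4a(2a+1)\le D^{a/100}$ for every $a\ge100$. The inverse square of the density of the new system is therefore at most
\[
4at\,(2a+1)\,D^{2-a/10}\le D^{3+a/100-a/10}\le D^{-a/20}.
\]
So its density is at least $K'=D^{a/40}$, while $|A|\le D^{a/2}=(K')^{20}$. Proposition \ref{psmall}, with $\gamma=1/40$, gives an integer $n\ge D^{a/80}\ge K^{1/400}$ such that
\[
\frac{\Sep(n)}n\ge\frac1{1728\cdot1600\cdot2at}.
\]
It remains to note that $a\le80\log n/\log D\le32000\log n/\log K$.
\end{proof}

\begin{remk}
The last part of this argument can be run in $H$ itself. It shows that a finite graph as in Proposition \ref{pgirth}, with $D$ large, has $\Sep_H(n)\ge c\,n\log D/\log n$ for some $n\ge D$. Maximising a density, as in \cite{LRT,KS}, needs losses which are summable over all dyadic sizes, and so falls short of $n/\log n$. See Moshkovitz \& Shapira \cite{MS} for limits on what one can expect in general.
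\end{remk}

\section{Applications}\label{sappl}

In this section $G$ is an infinite group with a fixed finite generating set, and $\Gamma$ is its Cayley graph. We fix a geodesic word for each element $s\in G$. The \emph{standard walk} from $x$ to $xs$ is the one which reads this word.

\subsection{Solvable groups}\label{ssolv}

Two large sets with few commutators give a system whose label graph is complete bipartite. This allows us to prescribe the size $n$.

\begin{prop}\label{pcomm}
Let $r\ge1$ be an integer, and let $U,V\subset B_r$ both have $q$ elements. Suppose that the set $S=\{(uv)^{-1}vu: u\in U,\ v\in V\}$ has at most $\sqrt q$ elements. Then
\[
\Sep(n)\ge\frac{n}{10^7\,r}\qquad\text{for all }2\le n\le q^{1/4}.
\]
\end{prop}

\begin{proof}
Let $A$ and $B$ be disjoint copies of $U$ and $V$. Given $(u,v)$, put $s=(uv)^{-1}vu\in B_{4r}$. Follow the standard walk from $u$ to $uv$, then the standard walk from $uv$ to $uvs=vu$, and finally, backwards, the standard walk from $v$ to $vu$. With $t=9r$, this is a $t$-system with $N=q^2$ and $M=1$.

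Suppose a given vertex occurs at a given step of one of the three pieces. On the first piece, $v$ determines $u$. On the last piece, $u$ determines $v$. On the middle piece, $s$ and $v$ determine $u$. Hence
\[
L\le2(r+1)q+(4r+1)q|S|\le tq^{3/2}.
\]

If $n<36t$, the result follows from $\Sep(n)\ge2$. Otherwise put $m=\lfloor n/(36t)\rfloor\ge n/(72t)$. Since $n\le q^{1/4}$, we have $m\le q$ and $2tLm^2\le q^2$. Lemma \ref{lsample} gives a tidy system with $2m$ labels and at least $m^2/2$ walks. Lemma \ref{ltidy}, with $\gamma=1/2$, gives an integer $v_1\in[m/32,2m]$ with $\Sep(18v_1t)\ge v_1/384$. As $18v_1t\le n$, we conclude that
\[
\Sep(n)\ge\frac m{12288}\ge\frac{n}{72\cdot12288\cdot9r}\ge\frac n{10^7\,r}.\qedhere
\]
\end{proof}

\begin{thm}\label{tsolvsub}
Let $\Delta$ be a solvable subgroup of $G$ of derived length $d\ge1$, not necessarily finitely generated. If the integers $n\ge2$ and $r\ge1$ satisfy $|\Delta\cap B_r|\ge n^{2^{d+1}}$, then
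\[
\boxed{\ \frac{\Sep(n)}{n}\ge\frac1{10^7\,4^d\,r}.\ }
\]
\end{thm}

\begin{proof}
Let $\Delta^{(i)}$ be the derived series of $\Delta$, and put $U_i=\Delta^{(i)}\cap B_{4^ir}$. Commutators of elements of $U_i$ lie in $U_{i+1}$. Since $|U_d|=1$, there is a first index $i\le d-1$ with $|U_{i+1}|\le|U_i|^{1/2}$. By minimality, $|U_i|\ge|U_0|^{2^{-i}}\ge n^4$. Apply Proposition \ref{pcomm} with $U=V=U_i$ and radius $4^ir$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsolv}]
Suppose $G$ is not virtually nilpotent, and let $\Delta$ be a solvable subgroup of finite index. By the theorem of Milnor and Wolf \cite{Mil,Wolf}, $\Delta$ has exponential growth. So $|\Delta\cap B_r|\ge e^{\kappa r}$ for some $\kappa>0$ and all large $r$. For each $n\ge2$, Theorem \ref{tsolvsub} therefore applies with some $r=O(\log n)$.
\end{proof}

\begin{remk}
Proposition \ref{pcomm} also applies to commuting subgroups. If $G$ contains two commuting finitely generated subgroups whose growth functions both have logarithm $\succcurlyeq r^a$, then $\Sep(n)\succcurlyeq n/(\log n)^{1/a}$ for all large $n$. The first Grigorchuk group contains the direct square of one of its subgroups of finite index, and one may take $a=0.767$ by Erschler \& Zheng \cite{EZ}. So its profile is $\succcurlyeq n/(\log n)^{1.31}$.
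\end{remk}

\subsection{Rapid decay}\label{srd}

For non-empty finite sets $X,Y,S\subset G$, let $N(X,S,Y)$ be the number of pairs $(x,s)\in X\times S$ with $xs\in Y$. Put
\[
\tau(r)=\sup_{S\subset B_r,\ X,\ Y}\frac{N(X,S,Y)}{\sqrt{|X||S||Y|}}.
\]
Testing on indicator functions shows that $1\le\tau(r)\le R(r)$. The usual decomposition into level sets gives a converse.

\begin{lem}\label{ldyadic}
There is a constant $C_1$, depending only on the number of generators, such that $R(r)\le C_1r^2\tau(r)$ for all $r\ge1$.
\end{lem}

\begin{proof}
We must bound $T=\sum_{x,s}g(x)f(s)h(xs)$, where $f,g,h\ge0$ are finitely supported, have $\ell^2$-norm $1$, and $f$ is supported in $B_r$. For $i\ge0$, let $X_i$, $S_i$ and $Y_i$ be the sets where $g$, $f$ and $h$, respectively, take values in $(2^{-i-1},2^{-i}]$. Put
\[
x_i=2^{-i}|X_i|^{1/2},\qquad s_i=2^{-i}|S_i|^{1/2},\qquad y_i=2^{-i}|Y_i|^{1/2}.
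\]
Each of these three sequences has $\ell^2$-norm at most $2$. Let $\ell=\lceil\log_2|B_r|\rceil=O(r)$.

Consider first the terms of $T$ with $x\in X_i$, $xs\in Y_j$ and $j>i+\ell$. They have $h(xs)\le2^{-\ell}g(x)$, so they contribute at most $2^{-\ell}\|f\|_1\le2^{-\ell}|B_r|^{1/2}\le1$. The same bound holds for the terms with $i>j+\ell$. The remaining terms contribute at most
\[
\tau(r)\sum_{|i-j|\le\ell}x_iy_j\ \sum_{k\ge0}s_k\ \le\ \tau(r)\cdot4(2\ell+1)\cdot(2\ell+3).
\]
Here we used $s_k\le2$ for $k\le\ell$, and $\sum_{k>\ell}s_k\le2^{-\ell}|B_r|^{1/2}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trd}]
Choose $X$, $Y$ and $S\subset B_r$ which realise $\tau(r)$ up to a factor $2$. Take disjoint copies of $X$ and $Y$ as labels. For each pair $(x,s)$ counted by $N(X,S,Y)$, take the standard walk from $x$ to $xs$. This is an $(r+1)$-system of multiplicity $1$.

A walk is determined by $s$, by one of its vertices, and by the step at which that vertex is reached. So $L\le(r+1)|S|$, and the density is at least
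\[
\frac{\tau(r)}{2\sqrt2\,(r+1)}\ge\frac{R(r)}{6C_1r^3}.
\]
Suppose $r\ge2$ and $R(r)\ge r^C$, with $C$ large enough in terms of $C_1$. Then the density is at least $K=R(r)^{1/2}$, and $K\ge\max(K_1,(r+1)^{400})$. The result follows from Theorem \ref{tsys}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cthin}]
Finite groups have the rapid decay property, so assume $G$ is infinite. The hypothesis gives a constant $C_2$ with $\Sep(n)\log n/n\le C_2n^{-\eps/2}$ for all $n\ge2$. Let $r\ge2$ satisfy $R(r)\ge r^C$. Then $\log R(r)\ge1$, and Theorem \ref{trd} gives
\[
\frac cr\le\frac{c\log R(r)}r\le C_2R(r)^{-c\eps/2}.
\]
So, for every $r\ge2$, we have $R(r)\le\max\big(r^C,(C_2r/c)^{2/(c\eps)}\big)$.

For the second assertion, recall that $\mathbb H^k\times\R^d$ has profile $\preccurlyeq n^{1-\eps}$ for some $\eps>0$ \cite[Theorem 1.5]{HMT2}, that every hyperbolic group embeds quasi-isometrically in some $\mathbb H^k$ \cite{BoS}, and that the profile is monotone under regular maps \cite{BST}.
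\end{proof}

\subsection{Amenable groups}\label{samen}

Let $\Delta$ be an amenable subgroup of $G$, and let $S=\Delta\cap B_r$. For every $\eta>0$ there is a non-empty finite set $X\subset\Delta$ with $|XS|\le(1+\eta)|X|$. Since $N(X,S,XS)=|X||S|$, we get
\begin{equation}\label{efol}
R(r)\ge\tau(r)\ge|\Delta\cap B_r|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tamen}]
The limit $\omega=\lim_r\frac1r\log|B_r|$ exists by submultiplicativity, and $\log|B_r|\ge\omega r$ for all $r$. We may assume $\omega>0$. By \eqref{efol} with $\Delta=G$, we have $\log R(r)\ge\omega r/2$. So Theorem \ref{trd} applies to all large $r$. It gives integers $n\ge e^{c\omega r/2}$ with $\Sep(n)\log n/n\ge c\omega/2$.
\end{proof}

The next corollary contains the last row of the table in the introduction.

\begin{cor}
Let $0<a\le1$ and $\kappa>0$. Suppose $\log R(r)\ge\kappa r^a$ for infinitely many $r$. This holds, for instance, if $G$ has an amenable subgroup $\Delta$ with $\log|\Delta\cap B_r|\ge2\kappa r^a$ for infinitely many $r$. Then there is $c'>0$ such that
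\[
\frac{\Sep(n)}n\ge\frac{c'}{(\log n)^{1/a}}\qquad\text{for infinitely many }n.
\]
\end{cor}

\begin{proof}
Take a large $r$ with $\rho:=\log R(r)\ge\kappa r^a$. Theorem \ref{trd} gives $n$ with $\log n\ge c\rho$ and
\[
\frac{\Sep(n)\log n}{n}\ge\frac{c\rho}{r}\ge c\,\kappa^{1/a}\rho^{1-1/a}\ge c\,\kappa^{1/a}\Big(\frac{\log n}c\Big)^{1-1/a}.
\]
The last step uses $1-1/a\le0$. As $r\to\infty$, so does $n$.
\end{proof}

\subsection{Limitations of Theorems \ref{tsolv} and \ref{tamen}}\label{slim}

The lamplighter group $\Z_2\wr\Z$ is metabelian, has exponential growth, and satisfies $\Sep(n)\simeq n/\log n$; see \cite{HMT2}, or \cite[\S3]{GL2} for an elementary proof. So neither theorem holds with a function of larger order than $n/\log n$.

The upper limit in Theorem \ref{tamen} cannot be replaced by a lower limit. Given any unbounded non-decreasing function $\rho$, Hume \& Mackay \cite[Theorem 1.4]{HM} find a group with $\liminf_n\Sep(n)/\rho(n)=0$ among the elementary amenable groups of Olshanskii, Osin \& Sapir \cite{OOS}. These groups are not finitely presented, hence not virtually nilpotent, and so they have exponential growth by Chou \cite{Chou}. Thus no unbounded lower bound holds at all scales in this class.

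\section{Questions}\label{sques}

The groups of \S\ref{slim} are limits of virtually free groups, which suggests the following.

\begin{ques}
Does every finitely presented amenable group of exponential growth satisfy $\Sep(n)\succcurlyeq n/\log n$ at all scales?
\end{ques}

We do not know whether the exponent $1/a$ is optimal for groups of intermediate growth.

\begin{ques}
Is there a finitely generated amenable group, not virtually nilpotent, with $\Sep(n)=o(n/\log n)$?
\end{ques}

By Theorem \ref{tamen}, such a group has intermediate growth. A negative answer should be hard to obtain. Indeed, by \cite{GL}, the bound $\log|B_r|\preccurlyeq r^b$ implies $\Sep(n)\preccurlyeq n/(\log n)^{1/b-1}$. A negative answer would therefore exclude intermediate growth with $b<1/2$, which is a form of Grigorchuk's gap conjecture.

Finally, our subgraphs are chosen at random, one scale at a time. They leave open the question, discussed in \cite{GL,GL2,HMT2}, of whether $\Z_2\wr\Z$ admits a regular map to every solvable group of exponential growth.

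\begin{thebibliography}{99}

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar, On the separation profile of infinite graphs, \emph{Groups Geom. Dyn.} 6 (2012), 639--658.

\bibitem{BoS} M.~Bonk and O.~Schramm, Embeddings of Gromov hyperbolic spaces, \emph{Geom. Funct. Anal.} 10 (2000), 266--306.

\bibitem{Chou} C.~Chou, Elementary amenable groups, \emph{Illinois J. Math.} 24 (1980), 396--407.

\bibitem{CJL} D.~Conlon, O.~Janzer and J.~Lee, More on the extremal number of subdivisions, \emph{Combinatorica} 41 (2021), 465--494.

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoam.} 9 (1993), 293--314.

\bibitem{DN} Z.~Dvo\v r\'ak and S.~Norin, Treewidth of graphs with balanced separations, \emph{J. Combin. Theory Ser. B} 137 (2019), 137--144.

\bibitem{ES} P.~Erd\H os and M.~Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial theory and its applications I}, North-Holland, 1970, 377--390.

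\bibitem{EZ} A.~Erschler and T.~Zheng, Growth of periodic Grigorchuk groups, \emph{Invent. Math.} 219 (2020), 1069--1155.

\bibitem{GL2} A.~Gournay and C.~Le Coz, Regular maps from the lamplighter to metabelian groups, arXiv:2401.08510.

\bibitem{H} D.~Hume, A continuum of expanders, \emph{Fund. Math.} 238 (2017), 143--152.

\bibitem{H2} D.~Hume, Separation profiles of free products, arXiv:2604.24462.

\bibitem{HM} D.~Hume and J.~M.~Mackay, Poorly connected groups, \emph{Proc. Amer. Math. Soc.} 148 (2020), 4653--4664.

\bibitem{HMT1} D.~Hume, J.~M.~Mackay and R.~Tessera, Poincar\'e profiles of groups and spaces, \emph{Rev. Mat. Iberoam.} 36 (2020), 1835--1886.

\bibitem{HMT2} D.~Hume, J.~M.~Mackay and R.~Tessera, Poincar\'e profiles of Lie groups and a coarse geometric dichotomy, \emph{Geom. Funct. Anal.} 32 (2022), 1063--1133.

\bibitem{Jol} P.~Jolissaint, Rapidly decreasing functions in reduced $C^*$-algebras of groups, \emph{Trans. Amer. Math. Soc.} 317 (1990), 167--196.

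\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, Topological cliques in graphs II, \emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{GL} C.~Le Coz and A.~Gournay, Separation profiles, isoperimetry, growth and compression, arXiv:1910.11733; published in \emph{Ann. Inst. Fourier} 73 (2023), 1627--1675.

\bibitem{LRT} R.~J.~Lipton, D.~J.~Rose and R.~E.~Tarjan, Generalized nested dissection, \emph{SIAM J. Numer. Anal.} 16 (1979), 346--358.

\bibitem{Mil} J.~Milnor, Growth of finitely generated solvable groups, \emph{J. Differential Geom.} 2 (1968), 447--449.

\bibitem{MS} G.~Moshkovitz and A.~Shapira, Decomposing a graph into expanding subgraphs, \emph{Random Structures Algorithms} 52 (2018), 158--178.

\bibitem{OOS} A.~Yu.~Olshanskii, D.~V.~Osin and M.~V.~Sapir, Lacunary hyperbolic groups, \emph{Geom. Topol.} 13 (2009), 2051--2140.

\bibitem{RS} N.~Robertson and P.~D.~Seymour, Graph minors II. Algorithmic aspects of tree-width, \emph{J. Algorithms} 7 (1986), 309--322.

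\bibitem{Ros} M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020), P3.43.

\bibitem{Tes} R.~Tessera, On coarse embeddings of amenable groups into hyperbolic graphs, arXiv:2010.07205.

\bibitem{Wolf} J.~A.~Wolf, Growth of finitely generated solvable groups and curvature of Riemannian manifolds, \emph{J. Differential Geom.} 2 (1968), 421--446.

\end{thebibliography}

\end{document}
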